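\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\EE}{{\mathbf E}}
\newcommand{\tO}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\title{The Critical Number of Greedy Cleaners\\ in a Poisson Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the greedy cleaning model of Foss and Mountford, $W$ workers remove Poisson ``dust'' from $N$ halflines with a common origin. For each $m\ge2$ we find an explicit $W_m=W_m(N)$ such that the probability that eventually no halfline carries $m$ workers is $\exp(-(W/W_m)^{2m-1})+o(1)$, uniformly in $W\ge1$. In the critical window, the number of halflines that keep $m$ workers has a Poisson limit. Only the power of $N$ in $W_m$ was known before. For $N^\eps\le W\le N^{1-\eps}$ we also obtain a logistic profile for the escape times and a Gumbel law for the last of them.
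\end{abstract}

\section{Introduction}

A greedy cleaner jumps to the nearest remaining point of a point process, removes it, and repeats. The rule is deterministic, but the cleaner keeps changing its own environment, and this makes its long-term behaviour hard to determine. Open problems on the subject are collected in \cite{BFL}.

Most known results concern a single cleaner in one dimension. On a line with homogeneous Poisson dust, it eventually chooses one direction, and Gabrysch \cite{G1} found the distribution of the number of points it removes on the other side. Inhomogeneous dust is treated in \cite{GT}, pairs of lines in \cite{G2}, and particles that may need two visits in \cite{RST}. For the related model in which new particles keep arriving, see \cite{FRS}.

Foss and Mountford \cite{FM} placed $N^\alpha$ workers, $0<\alpha<1$, on a star of $N$ halflines and asked how many workers it takes for two of them to end up on the same halfline. Their main theorem says that the probability of this tends to $0$ for $\alpha<2/3$ and to $1$ for $\alpha>2/3$, and that with high probability nobody changes halfline after time $N^{1-\alpha+\eps}$. For $m$ workers on one halfline they give the critical exponent $(2m-2)/(2m-1)$, with a sketch of proof. Their results do not cover the critical exponents themselves or $\alpha=1$, and they point out that the probability is not known to be monotone in the number of workers. We know of no later work on this model.

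Here we answer their question for every number of workers. For pairs, the transition takes place on the scale
\begin{equation}\label{W2}
W_2=\frac{(3e)^{1/3}}{2^{5/18}}\;N^{2/3}\exp\sqrt{\frac{2\log2}{27}\,\log N}:
\end{equation}
with about $tW_2$ workers, the number of shared halflines is asymptotically Poisson with mean $t^3$. We prove the corresponding statement for every $m$, and we replace the bound on the last change of halfline by a limit law.

Several ideas come from \cite{FM}. One is the mechanism of sharing: $m$ workers arrive in quick succession at a tight cluster of particles, and the dust beyond lets them all through. We also use their observation that a worker who has advanced for a polylogarithmic time stays for ever, their ``blocking'' bound, and their integral equation for the escape probability. The asymptotic analysis of that equation is of a classical kind, see \cite{dB,L,LZ,BR}. We include proofs of all these facts in the form we need.

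There are three new ingredients. First, the escape probability of $m$ workers on one halfline, known from \cite{FM} on the logarithmic scale, factorises exactly. Second, we build the process from independent ``marks'' and show that the distance to the nearest dust follows a differential equation, even over time intervals of length one. The number of shared halflines can then be bounded on both sides by sums of independent indicators. Third, a renaming of the workers lets us compare their escape times with independent random variables.

Section 2 describes the model and states the two main theorems. Section 3 constructs the process from marks. Section 4 contains the results on times, and Section 5 counts the shared halflines. Section 6 treats numbers of workers close to $N$, and Section 7 completes the proof of Theorem \ref{th1}. The single-halfline results, which do not depend on the analysis of the star, are proved in Section 8. The Appendix deals with the differential equation.

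\section{The Model and Main Results}

Take $N$ halflines joined at the origin, with the path distance. Each carries an independent rate-1 Poisson process of dust particles. There are $W$ workers, all starting at the origin, with independent rate-1 Poisson clocks. When its clock rings, a worker jumps to the nearest remaining particle and removes it.

A jump within a halfline is an {\it advance}, and a jump between two halflines is a {\it skip}. An {\it entry} is a skip or a worker's first jump. A worker {\it escapes} if it makes finitely many entries, and its {\it escape time} is then the time of the last one. Let $\rho_t$ be the distance from the origin to the nearest particle remaining at time $t$, and let $\theta_N$ be the time of the last skip of any worker.

For $m\ge2$, let $Z_m$ be the number of halflines along which at least $m$ workers escape. As in \cite{FM}, let $A_m$ be the event that, from some time on, no halfline carries $m$ or more workers. Then $A_m\subset\{Z_m=0\}$, and the two events agree when all workers escape.

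The constants involve the function
$$
\Psi(x)=2^{-x(x+1)/2}\prod_{j\ge0}(1+2^{x-j})\prod_{j\ge1}(1+2^{-x-j}),
$$
which is positive, continuous and of period $1$. For fixed $m$, put $b=\log_2(m/2)$, $\beta=1+mb$ and
\begin{gather*}
c_m(x)=\frac{2^m(m-1)!}{(2m-1)!}\;2^{-mb(b-1)/2}\left(\frac{\Psi(x)}{\Psi(x+b)}\right)^m,\\
n_m=\sqrt{\frac{2\log_2N}{2m-1}}+\log_2(e\sqrt2)-\frac{\beta}{2m-1},\qquad
W_m=\left(\frac{N^{2m-2}\,2^{\beta n_m}}{c_m(n_m)}\right)^{\frac1{2m-1}}.
\end{gather*}
The function $c_m$ is constant when $m$ is a power of $2$. In particular, $c_2=2/3$, which gives \eqref{W2}.

\begin{thm}\label{th1}
Fix $m\ge2$ and let $N\to\infty$.\\
(I) We have
$$
\sup_{W\ge1}\left|\PP(A_m)-\exp\left(-(W/W_m)^{2m-1}\right)\right|\to0 .
$$
(II) If $W/W_m\to t\in(0,\infty)$, then $Z_m$ converges in distribution to the Poisson law with mean $t^{2m-1}$.
\end{thm}

Thus $\PP(A_m)$ is monotone in $W$ up to a uniformly vanishing error. Also, $W_m$ exceeds $N^{(2m-2)/(2m-1)}$ by a factor that tends to infinity and is $N^{o(1)}$. So for $W=[N^\alpha]$ we get $\PP(A_m)\to1$ at the critical exponent itself.

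The second theorem describes the process throughout the range
\begin{equation}\label{range}
N^\eps\le W\le N^{1-\eps},\qquad\eps\in(0,1/2)\ \text{fixed}.
\end{equation}
Let $s_0=0$, let $s_1<s_2<\dots$ be a rate-1 Poisson process on $(0,\infty)$, and set
\begin{equation}\label{zeta}
\zeta=\sup_{k\ge0}(s_{k+1}-2s_k),\qquad P(x)=\PP(\zeta\le x).
\end{equation}
So $P(x)$ is the probability that a lone worker, starting at $x$ with Poisson dust beyond $x$, never returns to a particle placed at the origin. Define $v$, $r_*$, $p$ and the real number $n>2$ by
$$
v=W/N,\qquad P(r_*)=2v,\qquad p=P(2r_*),\qquad r_*=n2^{-n}.
$$
We show in Section 8 that, as $v\to0$,
\begin{equation}\label{n}
n=\sqrt{2\log_2(1/v)}+\log_2(e\sqrt2)+o(1),\qquad p\sim2^nv .
\end{equation}

\begin{thm}\label{th2}
Assume \eqref{range} and let $N\to\infty$.\\
(I) With probability tending to one, all workers escape. Moreover, $\rho_\infty/r_*\to1$ in probability.\\
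(II) For each real $y$, the proportion of workers with escape time at most $r_*/v+y/p$ tends in probability to $1/(1+e^{-y})$, and
$$
\PP\left(\theta_N\le\frac{r_*}v+\frac{\log W+y}p\right)\to\exp(-e^{-y}).
$$
(III) Fix $m\ge2$ and let $\lambda_m=c_m(n)Nv^{2m-1}2^{-\beta n}$. If $\lambda_m\to\lambda\in[0,\infty)$, then $Z_m$ converges in distribution to the Poisson law with mean $\lambda$. If $\lambda_m\to\infty$, then $Z_m/\lambda_m\to1$ in probability.
\end{thm}

For $W=[N^\alpha]$, part (II) and \eqref{n} give, in probability,
$$
\theta_N\sim\frac{\alpha}{e\sqrt2}\,N^{1-\alpha}\,\log N\;\exp\left(-\sqrt{2(1-\alpha)\log2\,\log N}\right).
$$

\section{Preliminary results}

In this section we cut the process into episodes and show that the outcome of each is decided quickly.

The particles on a halfline are removed in increasing order of distance. Let $Y_l(t)$ be the distance of the first remaining particle on halfline $l$, so that $\rho_t=\min_lY_l(t)$. When the clock of a worker at distance $x$ on $l$ rings at time $t$,
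\begin{equation}\label{rule}
\text{the worker advances if and only if }\ Y_l(t-)\le2x+\rho_{t-}.
\end{equation}
(Ties have probability zero.) Every entry removes the particle at distance $\rho_{t-}$. A removal on $l$ increases $Y_l$ by an exponential-1 variable independent of the past. Hence the $Y_l$ and the positions of the workers form a Markov jump process.

An {\it episode} is a maximal period during which a given halfline is occupied. It begins with an entry, its {\it opening}, at a distance that we call its {\it level}. We call the opening event $0$. The later events, numbered $1,2,\dots$, are {\it arrivals} (further entries), advances and {\it departures}. The {\it entrants} of an episode are numbered in order of entry, and a worker that comes back counts as a new entrant.

A {\it mark} is a family $(E_k,T_{k,j})_{k,j\ge1}$ of independent exponential-1 variables. We write $s_k=E_1+\dots+E_k$. To construct the process, take independent exponential-1 variables for the $Y_l(0)$ and the first jump times, and an independent sequence of i.i.d.\ marks. The $i$th episode to open uses the $i$th mark in the following way.
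\begin{itemize}
\item If its level is $r$, the successive values of $Y_l$ during the episode are $r+s_1,r+s_2,\dots$.
\item After event $k-1$, each entrant $j$ still present sets an alarm to ring after time $T_{k,j}$. Unless an arrival comes first, event $k$ is the jump, according to \eqref{rule}, of the entrant whose alarm rings first. In either case the remaining alarms of the episode are discarded.
\end{itemize}
By the memoryless property, this gives the same Markov process. We recover the whole initial dust by adding independent Poisson points beyond $Y_l(\infty)$.

For a mark, define $\zeta$ by \eqref{zeta} and put $D_k^{(m)}=\min_{j\le m}T_{k,j}$. Give the point $s_k-s_{m-1}$, $k\ge m$, the {\it colour} $j\le m$ at which this minimum is attained, and regard $0$ as a point of every colour. Let
\begin{equation}\label{zetam}
\zeta^{(m)}=\sup\{u'-2u:\ u<u'\text{ are consecutive points of one colour}\}.
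\end{equation}
Lemma \ref{colour} below shows that $\PP(\zeta^{(m)}\le x)=P(x/m)^m$.

\begin{lemma}\label{stay}
Consider an episode of level $r$.\\
(a) If $\zeta\le2r$, the episode never ends.\\
(b) If events $1,\dots,m-1$ are arrivals and $\zeta^{(m)}\le2r-s_{m-1}$, then there is no departure before the next arrival.
\end{lemma}

\begin{proof}
During the episode $\rho\ge r$. In case (a), the foremost worker stands at some $x=r+s_k$. The next particle is at $r+s_{k+1}\le3r+2s_k=2x+r$, so the foremost worker never departs.

In case (b), suppose that events $m,\dots,k-1$ were advances and that event $k$ is not an arrival. It is then a jump of the entrant whose number is the colour of $u'=s_k-s_{m-1}$. If $u$ is the preceding point of this colour, that entrant stands at some $x\ge r+u$. Since $r+s_k\le r+s_{m-1}+2u+\zeta^{(m)}\le2x+r$, it advances.
\end{proof}

From now until the end of Section 5 we assume \eqref{range} and take $N$ large. Put
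\begin{gather*}
F(r)=P(r)/2,\quad q(r)=P(2r),\quad\kappa=2^n,\quad R=r_*+1/\kappa,\quad\ell=\log N,\\
\eta=e^{-\ell^{1/3}},\quad\gamma=\sqrt\eta,\quad M=\lceil\ell^2\rceil,\quad K=\lceil\ell^5\rceil,\quad L=K\ell^2,\quad\delta=3vL .
\end{gather*}
We write $\tO(x)$ for $O(\ell^Cx)$ with a fixed $C$, so that $\tO(\eta)=o(\gamma)$. Implied constants are deterministic and uniform in all running indices and times. ``With high probability'' (w.h.p.) means with probability tending to one.

By \eqref{n}, $\kappa R=n+1$ is of order $\sqrt\ell$, and each of $R$, $p$, $1/W$ and $\delta/R$ is $O(\eta^k)$ for every $k$. We take from Section 8 the following facts:
\begin{equation}\label{facts}
\begin{gathered}
F'(r)=e^{-r}q(r),\qquad F(r_*+y/\kappa)\sim e^yv,\qquad q(r_*+y/\kappa)\sim e^yp,\\
F=O(v),\quad q=O(p),\quad q'=O(\kappa p)\quad\text{on }(-\infty,r_*+2/\kappa].
\end{gathered}
\end{equation}
The two equivalences are uniform for bounded $y$.

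\begin{prop}\label{good}
The following statements hold w.h.p.
\begin{itemize}
\item[(G1)] For every interval $I\subset[0,R]$, the number of initial particles with distance in $I$, and the number of halflines whose first particle has distance in $I$, are both $N|I|(1+O(\eta))+O(\eta^{-2})$.
\item[(G2)] Every worker jumps before time $L$, and jumps at most $2L$ times in any closed interval of length $L$ in $[0,N^2]$.
\item[(G3)] Each of the first $N$ marks has three properties: $0.9k\le s_k\le1.1k$ for all $k\ge M$; $T_{k,j}<\ell^2$ for all $k\le K$, $j\le M$; and for all $k>K$, $j\le M$ there is $k'\in[0.9k,k)$ with $T_{k',j}=D_{k'}^{(M)}$.
\item[(G4)] For $u\in\{\delta,2R\}$ and every $k$, any $k$ consecutive marks among the first $N$ include at most $2uk+\eta^{-2}$ with $E_1\le u$.
\item[(G5)] Let $d=\ell\eta R$, and let $\zeta_i$ be the value of $\zeta$ for the $i$th mark. For both signs and all $j\le N(R+d)$,
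$$
\#\{i\le j:\ \zeta_i\le2(i/N\pm d)\}=NF(j/N)+\tO(\eta W).
$$
\end{itemize}
\end{prop}

\begin{proof}
If $X$ is Poisson or a sum of independent indicators, Bernstein's inequality gives
\begin{equation}\label{bern}
\PP(|X-\EE X|>\eta\,\EE X+\eta^{-2})\le2e^{-1/\eta},
\end{equation}
which is smaller than any power of $1/N$. A union bound gives (G4). It also gives (G1), first for intervals with endpoints in $N^{-1}\mathbb Z$ and then for all intervals by monotonicity. In (G5) the mean is, by \eqref{facts},
$$
\sum_{i\le j}q(i/N\pm d)=N\int_0^{j/N}q(r)\,dr+O(p+Ndp)=NF(j/N)+\tO(\eta W),
$$
and \eqref{bern} applies again. The last property in (G3) fails for a given mark and given $k,j$ with probability at most $e^{-0.09k/M}$, and the sum of these bounds tends to zero. The remaining statements follow from Chernoff's bound and a union bound.
\end{proof}

We work on the event that (G1)--(G5) hold. Let $\tau_i$ and $r_i=\rho_{\tau_i-}$ be the opening time and the level of episode $i$. Let $\xi_i$ be the number of workers that escape in it, and put $S_j=\xi_1+\dots+\xi_j$. Let $J(t)$ be the number of openings by time $t$, and $J=J(\infty)$.

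\begin{lemma}\label{level}
We have $\rho_\infty\le R$ and $J\le N(R+d)$. For $i\le J$ and $0\le s<t$,
\begin{gather}
r_i=i/N+O(\eta R),\qquad\rho_t=J(t)/N+O(\eta R),\label{ri}\\
J(t)-J(s)=N(\rho_t-\rho_s)(1+O(\eta))+O(\eta^{-2}).\label{Jinc}
\end{gather}
\end{lemma}

\begin{proof}
Episodes open at distinct particles, in increasing order of level, and the first particle of a halfline can only be removed by an opening. Hence $J(t)-J(s)$ lies between the two counts in (G1) for $I=[\rho_s,\rho_t)$. The same holds for $J(t)$ with $I=[0,\rho_t)$, and for $i$ with $I=[0,r_i]$. This proves \eqref{ri} and \eqref{Jinc} as long as the distances involved are at most $R$.

If $\rho_\infty>R$, there are at least $N(R-d)$ episodes of level at most $R$. By (G5) and Lemma \ref{stay}(a), at least $NF(R-d)-\tO(\eta W)\sim eW$ of them never end. This is impossible with $W$ workers. The bound on $J$ now follows from \eqref{ri}.
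\end{proof}

\begin{lemma}\label{short}
For every $i\le J$:\\
(a) episode $i$ has at most $M$ entrants, all its arrivals and departures occur before time $\tau_i+L$, and $\tau_i\le iL$;\\
(b) all its entries are at distances in $[r_i,r_i+\delta]$;\\
(c) each of its advances, from $x$ to $y$ say, satisfies $y\le2x+r_i+\delta$.\\
In particular, all workers escape.
\end{lemma}

\begin{proof}
Since $s_M>R$, an entrant removes one of the particles $r_i+s_k$ with $k<M$. So there are at most $M$ entrants and at most $M$ departures. If event $k$ removes a particle of this episode, the index of that particle is therefore between $k-M$ and $k$. In particular, no event numbered $2M$ or more is an arrival.

Let event $k>K$ be a jump of entrant $j$, and take $k'$ as in (G3). As $k'\ge2M$, entrant $j$ was already present, and event $k'$ was its advance. So before event $k$ it stands at $x\ge r_i+s_{k'-M}\ge r_i+0.8k$. The next particle is at $y\le r_i+1.1k\le2x$. Thus every event after the $K$th is an advance that satisfies (c).

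By (G3), the first $K$ events occur before $\tau_i+L$. Every opening is a first jump or a departure from an earlier episode, so $\tau_1\le L$ and $\tau_{i+1}\le\tau_i+L$. This proves (a). By (G2), there are at most $2WL$ openings in $[\tau_i,\tau_i+L]$, so \eqref{Jinc} gives $\rho_{\tau_i+L}\le r_i+\delta$. This proves (b) and, by \eqref{rule}, the rest of (c). Finally, there are at most $JM$ entries altogether.
\end{proof}

{\it Remark:} The proofs so far only use an upper bound on the number of workers. So Lemmas \ref{level} and \ref{short} remain true, with unchanged parameters, if there are fewer than $W$ workers.

\begin{lemma}\label{count}
For all $j\le J$ we have $S_j=NF(j/N)+\tO(\eta W)$. Both $J/N$ and $\rho_\infty$ equal $r_*+\tO(\eta/\kappa)$.
\end{lemma}

\begin{proof}
If $\zeta_i\le2r_i$, then $\xi_i\ge1$ by Lemmas \ref{stay}(a) and \ref{short}(a). Conversely, if $\xi_i\ge1$, every particle $r_i+s_{k+1}$ is removed, either by an arrival or by an advance from some $x\le r_i+s_k$. Lemma \ref{short}(b),(c) then gives $\zeta_i\le2r_i+\delta$. So the number of $i\le j$ with $\xi_i\ge1$ lies between the two counts in (G5).

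If $\xi_i\ge2$, then $E_1\le\delta$. By (G4), such episodes contribute at most $M(2\delta J+\eta^{-2})=O(\eta W)$ to $S_j$. This proves the first claim. Since $S_J=W$, we get $F(J/N)=F(r_*)+\tO(\eta v)$, and the second claim follows from \eqref{facts} and \eqref{ri}.
\end{proof}

Part (I) of Theorem \ref{th2} is now proved.

\section{Results on Times}

We first find the speed of $\rho$.

\begin{lemma}\label{speed}
W.h.p., for all $0\le s<t\le N^2/2$,
$$
\rho_t-\rho_s=\int_s^t(v-F(\rho_u))\,du+\tO\big(\eta v(1+t-s)\big).
$$
\end{lemma}

\begin{proof}
It is enough to consider $t-s\le1$. Call a worker {\it active} at time $u$ if it is at the origin or in an episode opened in $(u-L,u]$. Let $V(u)$ be the number of active workers. By Lemma \ref{short}(a), $V(u)=W-S_{J(u-L)}$. Since $J(u)-J(u-L)\le2WL$, Lemma \ref{count} and \eqref{ri} give
\begin{equation}\label{V}
V(u)=N(v-F(\rho_u))+\tO(\eta W).
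\end{equation}
In the natural filtration of the Markov process, the jumps of active workers form a counting process with intensity $V(u-)$. By the usual time change, this process is $\Pi(\int_0^uV)$ for a rate-1 Poisson process $\Pi$. Apply \eqref{bern} to $\Pi$ on all intervals with integer endpoints in $[0,N^3]$. It follows that w.h.p., for all the pairs $s,t$ under consideration, active workers make $\int_s^tV+O(\eta W)$ jumps in $(s,t]$.

Every opening is one of these jumps. Any other such jump is an advance or an arrival in an episode opened in $(s-L,t]$. There are at most $4WL$ of these episodes, and they are consecutive. By \eqref{rule}, an episode with $E_1>2R$ has neither advances nor arrivals. Any other episode contributes at most $2ML$ jumps, by (G2). So (G4) bounds the number of these other jumps by $2ML(16RWL+\eta^{-2})=O(\eta W)$. Thus $J(t)-J(s)=\int_s^tV+O(\eta W)$, and we conclude by \eqref{V} and \eqref{Jinc}.
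\end{proof}

Define $\phi$ and $H$ by
\begin{equation}\label{ode}
\phi'=v-F(\phi),\quad\phi(0)=0,\qquad H(t)=\int_0^tF'(\phi(u))\,du,
\end{equation}
and put $t_1=\ell^2/p$. The function $\phi$ increases to $r_*$.

\begin{cor}\label{fluid}
W.h.p., $\rho_t=\phi(t)+\tO(\eta/\kappa)$ for all $t\le t_1$.
\end{cor}

\begin{proof}
Let $g(t)=\int_0^t(F(\phi(u))-F(\rho_u))\,du$. By Lemma \ref{speed} and \eqref{ri}, we have $|\rho_t-\phi(t)-g(t)|\le h$ on $[0,t_1]$, with $h=\tO(\eta/\kappa)$. Since $F$ is increasing, $g'\le0$ where $g>h$, and $g'\ge0$ where $g<-h$. As $g(0)=0$, it follows that $|g|\le h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2} (II)]
We use a second construction. Give the workers names $w=1,\dots,W$ and attach the Poisson clocks to the names. After each advance, permute the names on that halfline so that names which entered it later stand further from the origin. For each $w$ and $k\ge1$, take an independent sequence $(E_j^{w,k})_{j\ge1}$ of i.i.d.\ exponential-1 variables, with associated value $\zeta^{w,k}$ as in \eqref{zeta}. From the $k$th entry of $w$ until the next entry to the same halfline $l$, read the increments of $Y_l$ from this sequence.

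When the names are forgotten, the process has the same transition rates as before. The process without names determines $\rho$, $\theta_N$, the episodes and the numbers $\xi_i$. Hence the conclusions of Lemmas \ref{level} and \ref{short} and of Corollary \ref{fluid} still hold w.h.p. Suppose that the $k$th entry of $w$ is at distance $x$.

(i) If $E_1^{w,k}>\delta$, the episode has no later arrival, by Lemma \ref{short}(b). So $w$ is foremost as long as it stays, and the dust ahead of it comes from its own sequence. As in Lemmas \ref{stay}(a) and \ref{count}, it stays for ever if $\zeta^{w,k}\le2x$, and it leaves if $\zeta^{w,k}>2x+\delta$.

(ii) If $E_1^{w,k}>2R$, no further particle is removed in the episode, and $w$ leaves at its next ring. In any case, if $w$ leaves, it does so within time $L$.

By \eqref{bern} and Chernoff's bound, w.h.p.\ the new clocks satisfy (G2), and the following holds for all $w$ and $k\le t_1$: the $k$th ring of $w$ occurs at time $k+O(\eta t_1)$, and at most $4Rk+\eta^{-2}$ indices $j\le k$ have $E_1^{w,j}\le2R$. Let $k\le t_1/2$. By (ii), the $k$th entry of $w$, if there is one, occurs at a ring whose number is between $k$ and $k+2L(4Rk+\eta^{-2})$. Its time is therefore $k+\tO(\eta/p)$. By Corollary \ref{fluid} and the bound $\phi'\le v$, its distance is $\phi(k)+\tO(\eta/\kappa)$.

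Let $\nu_w$ be the total number of entries of $w$, and set
\begin{align*}
\nu_w^-&=\min\{k:\ E_1^{w,k}\le\delta\ \text{ or }\ \zeta^{w,k}\le2(\phi(k)+\gamma/\kappa)\},\\
\nu_w^+&=\min\{k:\ E_1^{w,k}>\delta\ \text{ and }\ \zeta^{w,k}\le2(\phi(k)-\gamma/\kappa)\}.
\end{align*}
By (i), w.h.p.\ we have $\nu_w^-\le\nu_w\le\nu_w^+$ for all $w$, once all three are truncated at $t_1/2$.

For either sign, the variables $\nu_w^\pm$ are i.i.d. Each is the first success in a sequence of independent trials. By \eqref{facts} and $\delta=O(\gamma p)$, trial $k$ succeeds with probability $q(\phi(k))+O(\gamma p)$. The function $q\circ\phi$ is increasing, is bounded by $p$, and differs from $F'\circ\phi$ by $O(Rp)$. So for $t=r_*/v+y/p$, uniformly in $-C\le y\le2\ell$ with $C$ fixed,
$$
\PP(\nu_w^\pm>t)=e^{-H(t)+o(1)}=\frac{1+o(1)}{1+e^y}.
$$
The second equality is Lemma \ref{hazard} of the Appendix.

Replacing $y$ by $\log W+y$ gives the stated Gumbel limit for $\max_w\nu_w^\pm$, hence for $\max_w\nu_w$. Since w.h.p.\ $\theta_N=\max_w\nu_w+o(1/p)$, the limit holds for $\theta_N$. For fixed $y$, Chebyshev's inequality gives the logistic limit for the escape times of the names. With or without renaming, the number of escape times in $[0,t]$ lies between $S_{J(t-L)}$ and $S_{J(t)}$. As $pL\to0$, the logistic limit holds for the original workers too.
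\end{proof}

\section{Counting the shared halflines}

In this section we prove part (III) of Theorem \ref{th2}. We fix $m\ge2$, return to the construction of Section 3, and work on the event where (G1)--(G5) and the conclusion of Lemma \ref{speed} hold.

We start with a version of the blocking bound of \cite{FM}. Let $U_m$ be the set of marks for which each of the intervals
$$
I_j=\big(2R(2^j-1),\,2R(2^{j+1}-1)\big],\qquad1\le j\le n,
$$
contains at least $m$ of the points $s_k$.

\begin{lemma}\label{block}
(a) If $\xi_i\ge m$, the $i$th mark is in $U_m$. So is any mark with $s_{m-1}\le\delta$ and $\zeta^{(m)}\le2R$.\\
(b) For fixed $k$, we have $\PP(\{s_k\le\delta\}\cap U_m)\le v^{k+m+o(1)}$.
\end{lemma}

\begin{proof}
Consider an unbounded increasing sequence that starts in $[0,2R]$ and whose consecutive terms satisfy $s'\le2s+2R$. It must meet every $I_j$. By \eqref{rule}, the positions of an escaping worker, measured from $r_i$, form such a sequence. Under the second assumption in (a), so do the points of each colour, shifted by $s_{m-1}$. This proves (a).

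The intervals $[0,\delta],I_1,I_2,\dots$ are disjoint. Hence the probability in (b) is at most
$$
\delta^k\prod_{1\le j\le n}(2^{j+1}R)^m=\delta^k\,2^{-mn^2/2+O(n\log n)}=v^{k+m+o(1)}.\qedhere
$$
\end{proof}

Put $a_i=(v-F(i/N))^+$ and $i_\pm=[N(r_*\pm\gamma/\kappa)]$. By Lemma \ref{count}, $i_-\le J\le i_+$. For $i\le J$ and $u\in[\tau_i,\tau_i+L]$ we have $\rho_u=i/N+O(\eta R)$, so $v-F(\rho_u)=a_i+\tO(\eta v)$, again by Lemma \ref{count}. Lemma \ref{speed} therefore gives
\begin{equation}\label{local}
|\rho_{t'-}-\rho_{t-}-a_i(t'-t)|<\gamma v\qquad\text{for }\tau_i\le t\le t'\le\tau_i+L.
\end{equation}
We define three events that depend only on the $i$th mark:
\begin{align*}
G_i^\pm&=\{E_k\le a_iD_k^{(k)}\pm\gamma v\ \text{ for }1\le k<m\}\cap\{\zeta^{(m)}\le2(i/N\pm\gamma/\kappa)\},\\
X_i&=\{s_m\le\delta\}\cap U_m .
\end{align*}

\begin{lemma}\label{sandwich}
Let $i\le J$ and suppose that $X_i$ does not occur. Then $G_i^-$ implies $\xi_i\ge m$, and $\xi_i\ge m$ implies $G_i^+$.
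\end{lemma}

\begin{proof}
Assume $G_i^-$. Suppose that $k<m$ and that event $k$ is the first one after the opening that is not an arrival. If event $k-1$ occurs at time $t$, then event $k$ occurs at $t'=t+D_k^{(k)}$. We have $\rho_{t-}=r_i+s_{k-1}$ and $\rho_{t'-}\le r_i+s_k$. By \eqref{local}, $E_k>a_iD_k^{(k)}-\gamma v$, which contradicts $G_i^-$.

So events $1,\dots,m-1$ are arrivals, and $s_{m-1}\le\delta$. Also, $\zeta^{(m)}\le2r_i-\delta$ by \eqref{ri}. By Lemma \ref{block}(a) the mark is in $U_m$, so $s_m>\delta$ and there is no further arrival. Lemma \ref{stay}(b) now gives $\xi_i=m$.

Next assume $\xi_i\ge m$. Again the mark is in $U_m$, so $s_m>\delta$. By Lemma \ref{short}(b), there are exactly $m$ entrants, they enter at the particles $r_i+s_0,\dots,r_i+s_{m-1}$, and none of them departs. For $1\le k<m$, event $k$ is thus an arrival, which occurs within time $D_k^{(k)}$ of event $k-1$. By \eqref{local}, $E_k\le a_iD_k^{(k)}+\gamma v$. All later events are advances, and each entrant follows the points of its own colour. Lemma \ref{short}(c) gives $\zeta^{(m)}\le2r_i+2\delta$, so $G_i^+$ occurs.
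\end{proof}

\begin{lemma}\label{sum}
For both signs, $\sum_{i\le i_\pm}\PP(G_i^\pm)\sim\lambda_m$.
\end{lemma}

\begin{proof}
The $m$ conditions that define $G_i^\pm$ are independent. Since $D_k^{(k)}$ is exponential with rate $k$ and $a_i\le v$, the condition on $E_k$ has probability $a_i/k+O(\gamma v)$. By Lemma \ref{colour},
$$
\PP(G_i^\pm)=\left(\frac{a_i^{m-1}}{(m-1)!}+O(\gamma v^{m-1})\right)P\Big(\frac2m\Big(\frac iN\pm\frac\gamma\kappa\Big)\Big)^m .
$$
Write $i/N=r_*+y/\kappa$, so that $y\le\gamma$ runs over a grid of mesh $\kappa/N\to0$. By Corollary \ref{near}, uniformly for bounded $y$, we have $a_i=v((1-e^y)^++o(1))$, and the last factor is asymptotic to $e^{my}P(2r_*/m)^m$. By the same corollary, that factor is $O(e^{my/2}P(2r_*/m)^m)$ for all $y\le\gamma$. By dominated convergence, the sum is asymptotic to
$$
\frac{Nv^{m-1}P(2r_*/m)^m}{\kappa\,(m-1)!}\int_{-\infty}^0(1-e^y)^{m-1}e^{my}\,dy .
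$$
The integral equals $((m-1)!)^2/(2m-1)!$. It remains to apply \eqref{ratio} with $a=b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2} (III)]
Let $Z^\pm$ be the number of $i\le i_\pm$ for which $G_i^\pm$ occurs, and let $Z'$ be the number of $i\le N$ for which $X_i$ occurs. A halfline has at most one infinite episode, so $Z_m=\#\{i\le J:\xi_i\ge m\}$. By Lemma \ref{sandwich}, w.h.p.
$$
Z^--Z'\le Z_m\le Z^++Z'.
$$
We have $Z^-\le Z^+$ and $\EE Z^\pm\sim\lambda_m=Nv^{2m-1+o(1)}$, while $\EE Z'\le Nv^{2m+o(1)}=o(\lambda_m)$. Hence $(Z_m-Z^-)/\lambda_m\to0$ in probability. If $\lambda_m$ is bounded, this implies that $Z_m=Z^-$ w.h.p.

Finally, $Z^-$ is a sum of independent indicators, each of mean $O(v)$. The Poisson limit theorem and Chebyshev's inequality give the two statements.
\end{proof}

\section{Existence of shared halflines for large $W$}

When $W$ is comparable with $N$, $\rho$ may catch up with workers long after their entry, so Lemma \ref{short} is no longer available. Instead, we look for $m$ workers who stay ahead of $\rho$ for ever.

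\begin{prop}\label{many}
Fix $m\ge2$ and a sufficiently small $\eps>0$. If $N^{1-\eps}\le W\le(m-1)N$, then $Z_m\ge1$ w.h.p.
\end{prop}

\begin{proof}
Put $\mu=m-1/2$, $t_0=N^{2\eps}$ and $\Delta=N^{-3\eps}$. Define $c$ by $(1+c)^m=5/4$, and $z$ by $P(2z)=N^{-2\eps}$. By \eqref{n}, $z\to0$ and $\log^2z\le3\eps\ell$ for large $N$, where $\ell=\log N$.

{\sc Step 1.} {\it W.h.p., $\rho_{t_0}>z$.}

On a given halfline, let $y_1<y_2<\dots$ be the particles beyond $y_0=z$. Call $k\ge0$ a {\it barrier} if $y_{k+1}>2y_k+z$. By \eqref{rule}, the particle $y_{k+1}$ then cannot be removed while $\rho\le z$. A halfline has no barrier with probability $P(2z)$. By Chernoff's bound, the following hold w.h.p.: at most $2N^{1-2\eps}$ halflines have no barrier; all barriers are smaller than $\ell^2$; every halfline has at most $\ell^2$ particles in $[0,z]$; and every worker jumps at least $t_0/2$ times by time $t_0$.

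Suppose that $\rho_{t_0}\le z$ as well. Then each halfline has had at most $\ell^2$ entries by time $t_0$. So at least $W-2N^{1-2\eps}\ell^2\ge W/2$ workers have visited only halflines with barriers. They have removed at least $N^{1+\eps}/4$ particles, whereas these halflines can have lost at most $2N\ell^2$. This is a contradiction.

{\sc Step 2.} {\it W.h.p., for every $s$ with $\rho_{s-}\le z$,}
\begin{equation}\label{cone}
\rho_{s+u}\le(1+c/8)z+\mu u\qquad\text{for all }u\ge0 .
\end{equation}

By Step 1, we may assume that $s\le t_0$. Choose $h\in(0,1/3)$ with $(1+h)(m-1)\le(1-h)\mu$. Consider the halflines with no initial particle in $[0,z]$. Their number is $N(1-o(1))$ in probability, and none of them has been visited by time $s$. By Chernoff's bound, w.h.p.\ they carry at least $(1-h)Nx-\sqrt N$ particles in $(z,z+x)$, simultaneously for all $x\ge0$. Likewise, w.h.p.\ there are at most $(1+h)(m-1)Nu+\sqrt N$ jumps in $(s,s+u]$, simultaneously for all $s\le t_0$ and $u\ge0$. All particles on these halflines below $\rho_{s+u}$ are removed by those jumps. Hence $\rho_{s+u}\le z+\mu u+3N^{-1/2}$, which implies \eqref{cone}.

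{\sc Step 3.} {\it A sufficient condition.}

Modify the construction of Section 3 by giving each halfline its own mark, independent of its first particle, for use in its first episode. Call the halfline {\it favourable} if this mark satisfies:
\begin{itemize}
\item[(a)] $E_k\le\Delta$ and $D_k^{(k)}>1$ for $1\le k<m$;
\item[(b)] $\zeta^{(m)}\le z$;
\item[(c)] $\sum_{j=m}^k(E_j-\mu D_j^{(m)})>cz/4$ for all $k\ge m$.
\end{itemize}
Fix $[t_0]+1$ disjoint cells $[x,x+m\Delta)$ in $[(1-c/8)z,z]$. By Step 1, $\rho$ spends less than one unit of time in one of them. Suppose that, for this cell, some favourable halfline has its first particle at a distance $r\in[x,x+\Delta)$. We claim that $m$ workers escape along it.

From the opening of its first episode until the removal of the particle $r+s_{m-1}$, the process $\rho$ stays in the cell. By (a), no alarm rings in that time. So events $1,\dots,m-1$ are arrivals, and the last of them occurs at a time $s$ with $\rho_{s-}\le z$.

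Suppose that events $m,\dots,k-1$ are advances. Event $k$ occurs by time $s+\sum_{j=m}^kD_j^{(m)}$. Up to that time, $\rho<r+s_k$ by \eqref{cone} and (c). So event $k$ is not an arrival. Since $z\le2r-s_{m-1}$, it is an advance by (b) and Lemma \ref{stay}(b). The claim follows by induction.

{\sc Step 4.} {\it W.h.p., every cell has such a halfline.}

Let $B$ be a large constant, to be chosen depending only on $m$. Put $g_i=cz(1+c)^{i-1}$ and $u_i=s_{m-1+i}-s_{m-1}$, and let $i_0$ be the least integer with $z(1+c)^{i_0}\ge B$. For $1\le i\le i_0$ and $k=m-1+i$, require that
$$
g_i\le E_k\le2g_i,\qquad D_k^{(m)}\le\frac{g_i}{2m},\qquad u_i\text{ has colour }i\bmod m .
$$
Each $i$ contributes a probability of at least a constant times $z^2$, and $i_0=O(\log(1/z))$. So all the requirements hold with probability at least $N^{-C\eps}$, where $C$ depends only on $m$ and $B$.

Assume that they hold. Since $g_1+\dots+g_i=z((1+c)^i-1)$, we have
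$$
u_{i+j}-u_i\le\tfrac12z(1+c)^i\le\tfrac12(z+u_i)\qquad\text{for }0\le j\le m,\ \ i+j\le i_0 .
$$
So the inequalities in (b) hold up to the point $u_{i_0}$. Moreover, the last point $u\le u_{i_0}$ of any colour satisfies $u\ge B/2$ and $u_{i_0}-2u\le z-B/4$. The sums in (c) are at least $(g_1+\dots+g_i)/2\ge cz/2$ for $i\le i_0$, and the last of them is at least $B/3$.

Consequently, (b) and (c) hold if two further events occur. The first is that the variable \eqref{zetam}, computed from the later points measured from $u_{i_0}$, is at most $B/4$. The second is that the random walk in (c) never afterwards falls $B/4$ below its value at step $i_0$. These events are independent of the earlier requirements. The first has probability $P(B/(4m))^m$, and the walk has positive drift $1-\mu/m$. We fix $B$ so that both occur with probability at least $1/2$.

Taking (a) and the position of the first particle into account, a given halfline serves a given cell with probability at least a constant times $\Delta^mN^{-C\eps}$. For small $\eps$, this exceeds $N^{-1/2}$. The halflines are independent, so the probability that some cell is not served is at most $(t_0+1)e^{-\sqrt N}$.
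\end{proof}

\section{Proof of Theorem \ref{th1}}

Fix $\eps<1/(2m-1)$ small enough for Proposition \ref{many}. Suppose that $W/W_m\to t\in(0,\infty)$. Then \eqref{range} holds for large $N$, and
$$
\log_2(1/v)=\frac{\log_2N-\beta n_m}{2m-1}+O(1).
$$
Expanding the square root in \eqref{n} gives $n=n_m+o(1)$. Since $c_m$ is positive, continuous and periodic, the definition of $W_m$ gives $\lambda_m\to t^{2m-1}$. Part (II) now follows from Theorem \ref{th2} (III).

For part (I), by passing to subsequences it is enough to consider sequences $W=W(N)$ that stay in one of the following three ranges and for which $W/W_m\to t\in[0,\infty]$.

{\it The range \eqref{range}.} By \eqref{n}, $\lambda_m$ is within constant factors of
$$
Nv^{2m-1}2^{-\beta\sqrt{2\log_2(1/v)}},
$$
which is increasing in $v$. Hence $\lambda_m\to t^{2m-1}$ also when $t=0$ or $t=\infty$. Parts (I) and (III) of Theorem \ref{th2} give $\PP(A_m)\to\exp(-t^{2m-1})$.

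{\it The range $W>N^{1-\eps}$.} Here $t=\infty$. If $W\le(m-1)N$, then $\PP(A_m)\to0$ by Proposition \ref{many}. If $W>(m-1)N$, then $\PP(A_m)=0$ by the pigeonhole principle.

{\it The range $W<N^\eps$.} Here $t=0$. Use the parameters that correspond to $\lceil N^\eps\rceil$ workers, together with the Remark after Lemma \ref{short}. W.h.p., all workers escape and there are at most $N$ episodes. As in Lemma \ref{block}(a), an episode with $\xi_i\ge2$ has its mark in $\{s_1\le\delta\}\cap U_2$. By Lemma \ref{block}(b), the probability that one of the first $N$ marks is of this kind is at most $N^{1-3(1-\eps)+o(1)}\to0$. Hence $\PP(A_m)\ge\PP(A_2)\to1$. \qed

\section{Auxiliary results -- Escape along a single halfline}

\begin{lemma}\label{colour}
For all $m\ge1$ and all $x$, we have $\PP(\zeta^{(m)}\le x)=P(x/m)^m$.
\end{lemma}

{\it Remark:} The left-hand side is the probability that $m$ workers starting at $x>0$ never remove a particle placed at the origin. In \cite[Section 8]{FM}, its logarithm is shown to be asymptotic to $-m\log^2x/(2\log2)$ as $x\to0$.

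\begin{lemma}\label{asym}
The function $P$ increases strictly and continuously from $0$ to $1$ on $[0,\infty)$, and $P'(x)=2e^{-x}P(2x)$. There is a constant $Q>0$ such that, as the real number $n$ tends to infinity, uniformly for bounded $y$,
\begin{equation}\label{saddle}
P\big((n+y)2^{-n}\big)\sim\frac{Q\,e^{n+y}\,2^{-n(n-1)/2}}{\Psi(n)\sqrt{2\pi n}} .
\end{equation}
\end{lemma}

\begin{cor}\label{near}
As $v\to0$, statements \eqref{n} and \eqref{facts} hold. For fixed real $a$, uniformly for bounded $y$,
\begin{equation}\label{ratio}
P\big(2^{-a}(r_*+y/\kappa)\big)\sim2v\,e^y\,2^{-an-a(a-1)/2}\,\frac{\Psi(n)}{\Psi(n+a)} .
\end{equation}
Moreover, for small $v$ we have $\frac{d}{dr}\log P(2^{-a}r)\ge\kappa/2$ on $(0,r_*]$.
\end{cor}

{\sc Proof of Lemma \ref{colour}.} The colours are i.i.d., uniform, and independent of the rate-1 Poisson process $(s_k-s_{m-1})_{k\ge m}$. By the colouring theorem \cite{K}, the $m$ colour classes are independent Poisson processes of rate $1/m$. So $\zeta^{(m)}$ is the maximum of $m$ independent copies of $m\zeta$. \qed

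{\sc Proof of Lemma \ref{asym}.} We have $\zeta\ge s_1>0$, and $\zeta<\infty$ a.s.\ by the law of large numbers. Conditioning on $s_1$ gives the equation of \cite{FM},
$$
P(x)=\int_0^xe^{-u}P(x+u)\,du .
$$
So $f(x)=e^{-x}P(x)$ satisfies $f(x)=\int_x^{2x}f$. Hence $f$ is continuous and $f'(x)=2f(2x)-f(x)$, which is the stated formula for $P'$. If $f$ vanished at some $x>0$, it would vanish at $2x,4x,\dots$, which is impossible. Thus $P'>0$ on $(0,\infty)$.

The Laplace transform of $f$ satisfies $(1+s)\hat f(s)=\hat f(s/2)$. Therefore $\hat f(s)=Q/\Lambda(s)$, where $Q=\hat f(0)$ and $\Lambda(s)=\prod_{j\ge0}(1+s2^{-j})$. This means that $f/Q$ is the density of $\sum_{j\ge0}2^{-j}E_j$, with $E_j$ i.i.d.\ exponential-1. Exponential tilting with parameter $2^n$ gives
\begin{equation}\label{tilt}
f(x)=\frac{Q\,2^n\,e^{2^nx}}{\Lambda(2^n)}\,f_n(2^nx),
\end{equation}
where $f_n$ is the density of $\sum_{j\ge0}w_jE_j$ and $w_j=1/(1+2^{j-n})$.

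The mean and the variance of this sum are both $n+O(1)$. After centring and dividing by $\sqrt n$, it converges to the standard normal law, by Lyapunov's theorem. At least $n$ of the weights are at least $1/2$. So for $n\ge2$, the characteristic function of the normalised sum is bounded in modulus by
$$
(1+t^2/(4n))^{-n/2}\le(1+t^2/8)^{-1}.
$$
By Fourier inversion, the densities converge uniformly, and so $f_n(n+y)\sim(2\pi n)^{-1/2}$. Since $\Lambda(2^n)\sim2^{n(n+1)/2}\Psi(n)$, formula \eqref{saddle} follows from \eqref{tilt}. \qed

{\sc Proof of Corollary \ref{near}.} Taking logarithms in \eqref{saddle} with $y=0$ gives
$$
\big(n-\log_2(e\sqrt2)\big)^2=2\log_2(1/v)+O(\log n),
$$
which is the first part of \eqref{n}. To get \eqref{ratio}, apply \eqref{saddle} with $(n+a,y-a)$ in place of $(n,y)$ and compare with $P(r_*)=2v$. The cases $a=0,-1,-2$ give $p\sim\kappa v$ and \eqref{facts}, because $P$ is monotone, $F'(r)=e^{-r}P(2r)$ and $q'(r)=4e^{-2r}P(4r)$.

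Finally, \eqref{saddle} shows that $P'(x)/P(x)=2e^{-x}P(2x)/P(x)\sim x^{-1}\log_2(1/x)$ as $x\to0$. The last function is decreasing near $0$, and its value at $r_*$ is asymptotic to $\kappa$. This gives the bound on the logarithmic derivative. \qed

\section*{Appendix}

\subsection*{The deterministic equation}

Let $\phi$ and $H$ be as in \eqref{ode}, and assume \eqref{range}.

\begin{lemma}\label{hazard}
For fixed $C$, uniformly in $-C\le y\le2\ell$,
$$
H(r_*/v+y/p)=\log(1+e^y)+o(1).
$$
\end{lemma}

\begin{proof}
Differentiating $v-F(\phi)$ shows that $F(\phi(t))=v(1-e^{-H(t)})$. Put $\chi(r)=pF(r)/(vF'(r))$. Integrating \eqref{ode} gives
\begin{equation}\label{chi}
p\left(t-\frac{\phi(t)}v\right)=\int_0^t\chi(\phi(u))\,dH(u).
\end{equation}
By Corollary \ref{near}, $\chi\le3$ on $(0,r_*]$. Fix $h\in(0,1)$. Where $H\ge h$, \eqref{facts} shows that $\kappa(r_*-\phi)$ is bounded, and hence that, uniformly,
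\begin{equation}\label{phi}
\chi(\phi)=1+o(1),\qquad\kappa(\phi-r_*)=\log(1-e^{-H})+o(1).
\end{equation}
Where $H\ge1$, the derivative $F'$ is of order $p$ on $[\phi,r_*]$, so $\kappa(r_*-\phi)=O(e^{-H})$. By \eqref{facts}, we then have $\chi(\phi)=1+O(R+e^{-H})$.

For $t\le t_1$ we have $H(t)\le pt_1=\ell^2$, and $R\ell^2\to0$. By dominated convergence in the variable $H$, the right-hand side of \eqref{chi} is therefore $H(t)+o(1)$, uniformly in $t\le t_1$. In particular, $H(t_1)\to\infty$. Combining this with \eqref{phi} and $p\sim\kappa v$, we obtain
$$
p(t-r_*/v)=\log(e^{H(t)}-1)+o(1),
$$
uniformly over those $t\le t_1$ for which $H(t)\ge h$. Choose $h$ with $\log(e^h-1)<-C-1$. Since $H$ is continuous and increasing, these times include all those in the statement, and solving for $H(t)$ completes the proof.
\end{proof}

\end{document}
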